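\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\1}{\mathbf{1}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\qb}{\bar q}
\newcommand{\tr}[1]{\lfloor #1\rfloor}
\newcommand{\bk}[1]{\overleftarrow{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MP}{MP}
\DeclareMathOperator{\Var}{Var}

\title[Time reversal of Markov processes with jumps]{Time reversal of Markov processes with jumps: necessary and sufficient conditions}
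\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time reversal of a jump-diffusion in $\Rn$ with measurable, locally integrable and possibly degenerate coefficients. Under a uniqueness hypothesis which holds for well-posed martingale problems, we give necessary and sufficient conditions for the reversed process to be a semimartingale, to have absolutely continuous characteristics, and to obey the time reversal formula. The formula then passes to every absolutely continuous Markov measure, with no entropy condition. Counterexamples show that the uniqueness hypothesis cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Run a Markov process with jumps backward in time. One expects a process of the same kind, whose jump kernel $\bk J$ is related to the forward kernel $J$ and to the time marginals $q_t$ by the flux equation
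\begin{equation}\label{flux0}
q_t(dy)\,\bk J_{t,y}(dx)=q_t(dx)\,J_{t,x}(dy).
\end{equation}
But the reversal of a semimartingale need not be a semimartingale \cite{Wal82}, so conditions are required.

The most general result we know of is due to Conforti and L\'eonard \cite[Thm.\,2.8]{CL22}. It concerns a Markov measure $P$ without diffusion which has finite entropy with respect to a reference measure $R$. The jump kernel of $R$ is continuous, and the backward generator of $R$ is kept bounded by further assumptions. When the paths have unbounded variation, the marginals of $R$ have positive $C^1$ densities and its small jumps are parametrized by gradient maps. The present article replaces such sufficient conditions by exact ones.

\subsection*{Main results of the article}

Let $Q$ solve a martingale problem with drift $b$, diffusion matrix $a$ and jump kernel $J$. These are only measurable and locally integrable, and the marginals need not have densities. We assume a uniqueness property (U), which follows from well-posedness (Proposition \ref{prop-U}). Let $\pi=dt\,q_t(dx)J_{t,x}(dy)$ be the flux, and let $\tilde\pi$ be its image under the exchange of $x$ and $y$.

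\begin{enumerate}[(1)]
\item The reversed process has an integrable generator \emph{if and only if} \eqref{flux0} has a solution and the distribution
\[
D=\nabla\cdot(a\,q)+\mathrm{p.v.}\int_{y:\,|y-x|\le1}(y-x)\,(\pi+\tilde\pi)
\]
is of the form $c\,q$ with $c$ locally integrable. Its characteristics are then $(c-b,\,a,\,\bk J)$. It is a quasimartingale, when read through test functions, if and only if $D$ is a measure (Theorem \ref{thm-formula}).

\item With no integrability in the backward direction, the reversed process is a semimartingale \emph{if and only if} the time integrals of the carr\'e du champ against uniformly bounded test functions are bounded in probability. A similar criterion decides whether its characteristics are absolutely continuous (Theorem \ref{thm-semi}).

\item The formula passes from $R$ to every Markov $P\ll R$ (Theorem \ref{thm-ac}). As an application we add a Lipschitz drift to an arbitrary pure jump L\'evy process, a case left open at the end of \cite[\S3]{CL22}.
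\end{enumerate}

One would like (1) to hold for all Markov solutions. It does not. In Example 4, two strong Markov solutions have the same bounded coefficients and the same marginals; one is reversible and the reversal of the other is not a quasimartingale. Thus, without uniqueness, no criterion in terms of coefficients and marginals exists. Examples 2 and 3 also show that Theorems 2.8, 5.7 and 6.2 of \cite{CL22} need additional hypotheses. (All numbers refer to the October 2021 version of that article.)

\subsection*{Literature}

For diffusions, sufficient conditions were found by F\"ollmer \cite{Foe86}, Haussmann and Pardoux \cite{HP86}, Quastel \cite{Qua02}, and Cattiaux, Conforti, Gentil and L\'eonard \cite{CCGL23}. Millet, Nualart and Sanz \cite{MNS89} obtained a necessary and sufficient condition, for Lipschitz coefficients and marginals with densities. When $J=0$, Theorem \ref{thm-formula} gives a criterion of their type without these two assumptions. In the presence of jumps, besides \cite{CL22}, see \cite{JP88} for L\'evy processes, \cite{LP13} for piecewise deterministic processes, and \cite{JD26} for a recent generative model.

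Several ideas are borrowed. The integration by parts formula of Section \ref{sec-ibp} is a finite-time version of the one in \cite{CCGL23}. Applying Girsanov's theorem in both directions of time is F\"ollmer's idea. Uniqueness in a dominated class is a usual hypothesis for Fokker--Planck equations \cite{Fig08,Tre16,BCR26}, and its link with $L^1$-cores appears in \cite{Sta99}. The quasimartingale criterion is an analogue of Fukushima's theorem for symmetric processes \cite{Fuk99}. Proposition \ref{prop-U} rests on a superposition principle; see \cite{Kur98,RXZ20} for general ones. We prove the special case we need, because our coefficients obey no growth condition.

\subsection*{Outline of the article}

The results are stated in Section \ref{sec-main} and illustrated in Section \ref{sec-ex}. Section \ref{sec-ibp} contains the integration by parts formula and the necessity of the conditions in (1). Section \ref{sec-char} completes the proofs of (1) and (2). The main step is to apply that formula to bounded smooth functions which almost solve the backward Kolmogorov equation. Proposition \ref{prop-U} is proved in Section \ref{sec-wp} and Theorem \ref{thm-ac} in Section \ref{sec-ac}.

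\subsection*{Notation}

The canonical process on $\Omega=D([0,T],\Rn)$ is $X$, and $(\FF_t)$ is its augmented right-continuous filtration. For a positive measure $Q$ on $\Omega$, we write $E$ for its integral, $q_t$ for the image of $Q$ by $X_t$, and $\qb=dt\,q_t(dx)$. The norm of $L^1(\qb)$ is $\|\cdot\|_1$ and the uniform norm is $\|\cdot\|_\infty$. The closed ball of radius $\rho$ is $B_\rho$, and $\tr\xi=\xi\1_{|\xi|\le1}$. We set
\[
\UU=C_c^\infty(\Rn),\qquad \CC=C_c^\infty([0,T]\times\Rn).
\]
For $u\in\UU$ and $w\in\CC$ we write $U_t=u(X_t)$ and $W_t=w(t,X_t)$. Along paths, $\int f\,dr$ means $\int f(r,X_r)\,dr$.

\section{Main results. Hypotheses}\label{sec-main}

\subsection*{Basic definitions}

As in \cite{CL22}, $Q$ may be unbounded. Its initial marginal is $\sigma$-finite, and stochastic calculus is performed under an equivalent probability $f(X_0)Q$. Convergence and boundedness \emph{in measure} mean convergence and boundedness in probability for one, hence any, probability equivalent to $Q$.

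Let $b$ be a Borel vector field, $a$ a Borel field of nonnegative symmetric matrices, and $J_{t,x}(dy)$ a Borel kernel with $J_{t,x}(\{x\})=0$. We write $Q\in\MP(b,a,J)$ if $X$ is a semimartingale whose differential characteristics, for the truncation $\tr\cdot$, are $(b,a,J)$ evaluated at $(t,X_{t-})$. Here $y$ is the position after the jump. Equivalently \cite[II.2.42]{JS03}, $Q$ solves the local martingale problem for
\[
L_tu(x)=b\cdot\nabla u+\tfrac12\,a:\nabla^2u+\int\big[u(y)-u(x)-\nabla u(x)\cdot\tr{y-x}\big]J_{t,x}(dy).
\]
We put $\AAA=\partial_t+L$. The carr\'e du champ is
\[
\Gamma(u,w)(t,x)=a\nabla u\cdot\nabla w+\int[u(y)-u(x)]\,[w(t,y)-w(t,x)]\,J_{t,x}(dy),
\]
and $\Gamma(u)=\Gamma(u,u)$. The flux is $\pi(dt\,dx\,dy)=dt\,q_t(dx)J_{t,x}(dy)$.

Backward drifts are often not integrable near $t=0$. We therefore fix $t_o\in[0,T)$ and consider $X^*_t=X_{(T-t)-}$, $0\le t\le T-t_o$, in its own augmented filtration. The word \emph{backward} refers to this filtration. Backward characteristics are indexed by the forward time.

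\subsection*{Hypotheses}

\begin{enumerate}
\item[(H)] $Q\in\MP(b,a,J)$, each $q_t$ is finite on compact sets, and for all $\rho$
\[
\int_{[0,T]\times B_\rho}\Big(|b|+|a|+\int 1\wedge|y-x|^2\,J_{t,x}(dy)\Big)\,d\qb<\infty .
\]
\item[(U)] If $h\in L^\infty(\qb)$ and $\int h\,\AAA v\,d\qb=0$ for all $v\in\CC$ vanishing near $t=T$, then $h=0$.
\end{enumerate}

Lemma \ref{lem-dynkin} shows that $\AAA v\in L^1(\qb)$, so (U) makes sense. It says that $(q_t)$ is the only solution of the Fokker--Planck equation which starts from $q_0$ and is dominated by a multiple of $(q_t)$.

\begin{proposition}\label{prop-U}
Assume \emph{(H)}. Suppose that there is a Borel family $(Q^{s,x})$ of solutions of $\MP(b,a,J)$ on $[s,T]$ starting from $x$, and that for each $x$ the solution starting from $x$ at time $0$ is unique. Then \emph{(U)} holds.
\end{proposition}

\subsection*{Time reversal formula}

Let $\WW=\{w\in C_c^\infty((t_o,T)\times\Rn):|w|\le1\}$. Define an $\Rn$-valued distribution $D$ on $(t_o,T)\times\Rn$ by
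\begin{equation}\label{defD}
\langle D,w\rangle=-\int a\nabla w\,d\qb-\int\tr{y-x}\,[w(t,y)-w(t,x)]\,d\pi .
\end{equation}
Both integrals converge absolutely under (H). Consider the following two conditions.
\begin{enumerate}
\item[(F)] If $N\subset(t_o,T)\times\Rn$ is Borel and $\qb(N)=0$, then $\pi(\{(t,x,y):(t,y)\in N\})=0$.
\item[(D)] $D=c\,\qb$, where $c$ is $\qb$-integrable on $(t_o,T)\times B_\rho$ for all $\rho$.
\end{enumerate}
Disintegrating a finite measure equivalent to $\pi$ shows that (F) holds if and only if
\begin{equation}\label{flux}
dt\,q_t(dy)\,\bk J_{t,y}(dx)=\pi(dt\,dx\,dy),\qquad t_o<t<T,
\end{equation}
has a solution $\bk J$, and that this solution is $\qb$-a.e.\ unique; compare \cite[Prop.\,5.4]{CL22}.

For $u\in\UU$, put
\begin{gather*}
\Lambda_u(w)=-\int_{(t_o,T)\times\Rn}\big[w\,Lu+\Gamma(u,w)\big]\,d\qb,\qquad \|\Lambda_u\|=\sup_{w\in\WW}\Lambda_u(w),\\
\Var(u)=\sup\sum_kE\,\big|E[U_{t_k}-U_{t_{k+1}}\mid X_{[t_{k+1},T]}]\big|,
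\end{gather*}
where the last supremum is over the partitions of $[t_o,T]$. By definition, $u(X^*)$ is a quasimartingale when $\Var(u)<\infty$.

\begin{theorem}[Time reversal formula]\label{thm-formula}
Assume \emph{(H)} and \emph{(U)}.
\begin{enumerate}[\rm(a)]
\item $\Var(u)=\|\Lambda_u\|$ for every $u\in\UU$. These quantities are all finite if and only if $D$ is a measure with finite mass on each $(t_o,T)\times B_\rho$.
\item The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For each $u\in\UU$ there is $\bk Lu\in L^1(\qb)$ such that
\[
E\Big[U_s-U_t-\int_s^t\bk Lu\,dr\ \Big|\ X_{[t,T]}\Big]=0,\qquad t_o\le s<t\le T.
\]
\item Conditions \emph{(F)} and \emph{(D)} hold.
\end{enumerate}
In this case $X^*$ has characteristics $(\bk b,a,\bk J)$, where $\bk b=c-b$ and $\bk J$ solves \eqref{flux}. That is,
\begin{equation}\label{backgen}
\bk Lu(t,x)=\bk b\cdot\nabla u+\tfrac12\,a:\nabla^2u+\int\big[u(y)-u(x)-\nabla u(x)\cdot\tr{y-x}\big]\bk J_{t,x}(dy).
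\end{equation}
\end{enumerate}
Under \emph{(H)} alone, $\Var(u)\ge\|\Lambda_u\|$, and \emph{(i)} implies \emph{(ii)} and \eqref{backgen}.
\end{theorem}

\subsection*{Semimartingale property}

To dispense with backward integrability, we replace the mean of the carr\'e du champ by its integral along paths:
\[
I_u(w)=\int_{t_o}^T\Gamma(u,w)(r,X_r)\,dr .
\]

\begin{theorem}\label{thm-semi}
Assume \emph{(H)} and \emph{(U)}. Then $Q$ is Markov, and the following holds.
\begin{enumerate}[\rm(a)]
\item $X^*$ is a semimartingale if and only if $\{I_u(w):w\in\WW\}$ is bounded in measure for every $u\in\UU$.
\item $X^*$ is a semimartingale with absolutely continuous characteristics if and only if \emph{(F)} holds and, for every $u\in\UU$,
\begin{equation}\label{cont}
w_m\in\WW,\quad w_m\to0\ \ \qb\text{-a.e.}\quad\Longrightarrow\quad I_u(w_m)\to0\ \text{ in measure}.
\end{equation}
The characteristics are then $(\bk b,a,\bk J)$, where $\bk b$ is a function of $(t,x)$ and $\bk J$ solves \eqref{flux}. If $a=0$, then for $t_o\le s<t\le T$, in measure,
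\begin{equation}\label{pv}
\int_s^t(b+\bk b)\,dr=\lim_{\eps\to0}\int_s^t\int_{|y-X_r|>\eps}\tr{y-X_r}\,(J+\bk J)_{r,X_r}(dy)\,dr .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection*{Absolutely continuous measures}

We state the last result with $t_o=0$. It applies equally on any subinterval. The law of $X^*$ under $R$ is denoted by $R^*$.

\begin{theorem}\label{thm-ac}
Let $R\in\MP(b,a,J)$ and $\hat R\in\MP(\hat b,\hat a,\hat J)$ satisfy $R^*\ll\hat R$. Let $P\ll R$ be a Markov probability measure. Under $P$, both $X$ and $X^*$ are semimartingales, with differential characteristics $(b^P,a,J^P)$ and $(\bk b^P,a,\bk J^P)$ which are functions of time and position. The kernel $\bk J^P$ is the unique solution of the flux equation of $P$. If $a=0$, then for $dt\,p_t(dx)$-almost every $(t,x)$,
\begin{equation}\label{driftP}
\bk b^P(t,x)=\hat b(T-t,x)+\int\tr{y-x}\,\big(\bk J^P_{t,x}-\hat J_{T-t,x}\big)(dy),
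\end{equation}
and the integral converges absolutely.
\end{theorem}

\begin{remarks}\
\begin{enumerate}[(a)]
\item The main case is $\hat R=R^*$, where $R$ satisfies the conditions of Theorem \ref{thm-formula}(b) or \ref{thm-semi}(b). Together with these theorems, this is the counterpart of \cite[Thm.\,2.8]{CL22}. Finite entropy, the regularity of the kernel and of the marginals, and the boundedness of the backward generator are no longer needed. The uniqueness assumption on $R$ is now (U); the one made in \cite{CL22} does not suffice, by Example 3.
\item If $a=0$ and $|\tr{y-x}|$ is locally $\pi$-integrable, then (F) implies (D), with $c=\int\tr{y-x}(J+\bk J)_{t,x}(dy)$. In this case (F) is the only condition.
\item When $a\ne0$ and the backward drift is not locally integrable, we prove that it exists but give no closed formula for it.
\end{enumerate}
\end{remarks}

\section{Examples}\label{sec-ex}

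\subsection*{Example 1. L\'evy noise with a drift}

Let $Z$ be a L\'evy process with characteristics $(0,0,\lambda)$, where $\lambda$ is any L\'evy measure. Let $\check\lambda$ be the image of $\lambda$ by $\xi\mapsto-\xi$. Let $v(t,x)$ be Borel, locally Lipschitz in $x$ and of linear growth, uniformly in $t$. Let $R$ be the law of
\[
dX_t=v(t,X_t)\,dt+dZ_t
\]
with Lebesgue measure as initial measure.

\begin{proposition}
Let $P\ll R$ be a Markov probability measure, with marginal densities $p_t$ and jump intensity $k(t,x,\xi)\lambda(d\xi)$. Under $P$, $X^*$ is a semimartingale with jump intensity $k^*(t,x,\xi)\check\lambda(d\xi)$ and drift $\bk b$, where
\[
k^*(t,x,\xi)=\frac{p_t(x+\xi)}{p_t(x)}\,k(t,x+\xi,-\xi),\qquad
\bk b=-v+\int\tr\xi\,(k^*-1)\,d\check\lambda .
\]
\end{proposition}

The case $k=1$ covers the stochastic differential equation itself, with any absolutely continuous initial law.

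\begin{proof}
Fix the path of $Z$. Then $X-Z$ solves an ordinary differential equation, so $X_0\mapsto X_t$ is a locally bi-Lipschitz bijection of $\Rn$. It maps Lebesgue measure to an equivalent measure. In particular the densities $p_t$ exist. Moreover
\[
dX^*_t=-v(T-t,X^*_t)\,dt-d\hat Z_t,\qquad \hat Z_t=Z_T-Z_{(T-t)-},
\]
and $\hat Z$ has the law of $Z$. Let $\hat R$ be the law of this equation started from Lebesgue measure. Conditioning on $Z$ gives $R^*\ll\hat R$. Apply Theorem \ref{thm-ac}, and solve the flux equation by translating $x$.
\end{proof}

Theorem \ref{thm-formula} also covers measurable drifts and a Gaussian part. Suppose that (H) and (U) hold, that $a$ is constant, and that the jump intensity is $\lambda$. Suppose that the marginals have a.e.\ positive densities $q\in L^1(t_o,T;W^{1,1}_{\rm loc})$. Then (F) holds. Translating $x$ in \eqref{defD} gives (D), because $\|q_t(\cdot+\xi)-q_t\|_{L^1(B_\rho)}\le|\xi|\,\|\nabla q_t\|_{L^1(B_{\rho+1})}$ for $|\xi|\le1$. We obtain
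\[
\bk b=-b+\frac{a\nabla q_t}{q_t}+\int\tr\xi\Big(\frac{q_t(x+\xi)}{q_t(x)}-1\Big)\check\lambda(d\xi).
\]

\subsection*{Example 2. Condition (F) is not automatic}

Take $n=1$, $t_o=0$, $X_0=0$, $b=a=0$ and $J_{t,x}=\delta_{x+2+t}$. The problem is well posed and $D=0$. The only atom of $q_t$ is at $0$, so $N=\{(t,2+t):0<t<T\}$ is $\qb$-null. But the first jump lands in $N$. Hence (F) fails, although the kernel is bounded and continuous. The solvability of the flux equation, which is a conclusion of \cite[Thm.\,6.2]{CL22}, therefore has to be assumed there.

\subsection*{Example 3. The Markov property does not replace (U)}

Take $n=1$, $t_o=0$, $a=0$ and $b=\1_{(0,1)}$. Put
\[
\mu=\delta_0+\delta_1+\mathrm{Leb}|_{[0,1]},\qquad \nu=\delta_{-2}+\delta_{-3}.
\]
Let $J_x=\mu$ for $x\in\{-2,-3\}$ and $J_x=\nu$ for $x\in[0,1]$. Extend $J$ continuously to $\RR$ by multiplying $\mu$ and $\nu$ by bump functions. Start from $(\mu+\nu)/5$. Between jumps, the particle moves at unit speed in $(0,1)$ and rests at $1$, $-2$ and $-3$. At $0$ it rests, unless it has just arrived from $-3$, in which case it enters $(0,1)$ at once.

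Its law $Q$ belongs to $\MP(b,0,J)$. It is Markov, because at a fixed time a particle at $0$ is almost surely resting. The jump rates are at most $3$, and mass enters $(0,1)$ through $0$ at the rate $q_t(\{-3\})\in[e^{-3T}/5,1]$. Hence $q_t$ is bounded above and below by multiples of $\mu+\nu$, uniformly in $t$. It follows that $\pi$ is comparable with the symmetric measure $dt\,(\mu\otimes\nu+\nu\otimes\mu)$, and that (F) holds. All jumps have size at least $2$, so $D=0$.

However, with positive probability the last jump goes from $-3$ to $0$ and occurs at time $T-X_T$. So $X^*$ jumps with positive probability at the predictable time $X^*_0$. It is not quasi-left-continuous, and (i) fails.

This measure satisfies Hypotheses 2.6 (a), (b1), (c1) and (d1) of \cite{CL22}. It also satisfies condition (2.7) there: any solution $Q'\ll Q$ with the same initial law equals $Q$. Indeed, under $Q'$ the path is the same function of $X_0$ and of the jumps as under $Q$, and the law of a marked point process is determined by its compensator. So Theorems 2.8 and 5.7 of \cite{CL22} do not hold as stated. The proof of the latter uses the Markov property at jump times, which fails here.

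\subsection*{Example 4. Neither does the strong Markov property}

We hide a Brownian motion on a Cantor set, an idea suggested by \cite{CU24}. Let $K$ be a closed nowhere dense subset of $\mathbb T=\RR/2\pi\mathbb Z$ with positive measure. Let $f\ge0$ be smooth, vanish exactly on $K$, and have integral $2\pi$. With $\theta(y)=\int_0^yf$, the map
\[
\Phi(y,z)=(e^{i\theta(y)},e^{iz}),\qquad \mathbb T^2\to\RR^4,
\]
is smooth and injective, and $\partial_y\Phi=0$ for $y\in K$. Let $(Y_0,Z_0)$ be uniform on $\mathbb T^2$, and let $Y$ and $B$ be independent Brownian motions. Consider $X=\Phi(Y,Z)$ in the two cases
\[
\text{(A)}\quad dZ=\1_K(Y)\,dB,\qquad\qquad\text{(B)}\quad dZ=\1_K(Y)\,dY .
\]
Both processes are strong Markov, and in both cases $(Y_t,Z_t)$ is uniform for all $t$. They solve the same martingale problem, with bounded coefficients, since the cross terms in It\^o's formula contain the factor $\1_K\partial_y\Phi=0$.

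Process (A) is reversible. It satisfies (i), so (F) and (D) hold for the common coefficients and marginals.

In case (B), the process $\sin Z$, which is a coordinate of $X$, is not a backward quasimartingale. To see this, apply the inequality $\Var(u)\ge\|\Lambda_u\|$ to $(e^{iY},e^{iZ})$, which generates the same filtrations as $X$. Take $u=\sin z$ and $w=\zeta(t)\varphi(y)\cos z$, with $\zeta\geq0$ fixed and $|\varphi|\le1$. Then $\Gamma(u,w)=\1_K\cos z\,(\partial_yw+\partial_zw)$. So $\Lambda_u(w)$ is a nonzero multiple of $\int_K\varphi'$, plus a bounded term. This is unbounded in $\varphi$, since $\1_K$ is not of bounded variation.

\section{Integration by parts formula}\label{sec-ibp}

In this section only (H) is assumed.

\begin{lemma}\label{lem-dynkin}
For each $\rho$ there is $\kappa_\rho\in L^1(\qb)$ such that $|Lu|\le\|u\|_{C^2}\,\kappa_\rho$ for all $u\in\UU$ supported in $B_\rho$. Moreover
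\begin{equation}\label{pifin}
\int\big(\1_{B_\rho}(x)+\1_{B_\rho}(y)\big)\,(1\wedge|y-x|^2)\,d\pi<\infty ,
\end{equation}
and the event $\Omega_\rho=\{\inf_t|X_t|<\rho\}$ has finite measure. For $w\in\CC$, the process $W_t-W_0-\int_0^t\AAA w\,dr$ is a square integrable martingale with angle bracket $\int_0^t\Gamma(w)\,dr$.
\end{lemma}

\begin{proof}
Take $u\in\UU$ with $\1_{B_\rho}\le u\le\1_{B_{\rho+1}}$. For $|x|>\rho+1$ we have $Lu(t,x)\ge J_{t,x}(B_\rho)\ge0$. So $(Lu)^-\in L^1(\qb)$ by (H). Localize the martingale problem under the finite measures $\1_{B_k}(X_0)Q$, and let $k\to\infty$. This gives $\|(Lu)^+\|_1\le q_T(u)+\|(Lu)^-\|_1$. Hence $\1_{|x|>\rho+1}J_{t,x}(B_\rho)$ is integrable. With (H), this yields $\kappa_\rho$ and \eqref{pifin}.

The martingale statement follows from It\^o's formula and dominated convergence, since $\AAA w$ and $\Gamma(w)=\AAA w^2-2w\AAA w$ are integrable. Stopping $U$ at the entrance time of the open ball gives $Q(\Omega_\rho)\le q_T(u)+\|Lu\|_1$.
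\end{proof}

Call $w$ \emph{piecewise admissible} if $w=\sum_k\1_{(t_k,t_{k+1})}w^k$ for a partition $(t_k)$ of $[t_o,T]$ and functions $w^k\in\CC$ with $|w^k|\le1$. The definitions of $\Lambda_u$ and $I_u$ contain no time derivative, so they apply to such $w$. Multiplying by smooth time cutoffs, we find $w_j\in\WW$ with $w_j\to w$ $\qb$-a.e., $\Lambda_u(w_j)\to\Lambda_u(w)$, and $I_u(w_j)\to I_u(w)$ a.e. Bounds and identities for $\Lambda_u$ and $I_u$ thus extend from $\WW$ to piecewise admissible functions.

\begin{lemma}[Integration by parts]\label{lem-ibp}
For $u\in\UU$, $w\in\CC$ and $t_o\le s<t\le T$,
\begin{equation}\label{ibp}
E\big[W_t(U_s-U_t)\big]=\Lambda_u(\1_{(s,t)}w)+E\int_s^t(U_s-U_r)\,\AAA w\,dr .
\end{equation}
Consequently, for $w\in\WW$, as the mesh of the partition tends to zero,
\begin{equation}\label{riemann}
\sum_kE\big[W_{t_{k+1}}(U_{t_k}-U_{t_{k+1}})\big]\longrightarrow\Lambda_u(w).
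\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem-dynkin}, applied to $w$ and to $uw$, gives
\begin{align*}
E[W_tU_s]&=E[W_sU_s]+E\int_s^tU_s\,\AAA w\,dr,\\
E[W_tU_t]&=E[W_sU_s]+E\int_s^t\big[u\,\AAA w+w\,Lu+\Gamma(u,w)\big]dr .
\end{align*}
Subtracting gives \eqref{ibp}. When \eqref{ibp} is summed over a partition, the last terms tend to zero by dominated convergence.
\end{proof}

\begin{lemma}\label{lem-rep}
For $u\in\UU$ and $w\in\WW$,
\begin{multline}\label{rep}
\Lambda_u(w)=\langle D-b\,\qb,\ w\nabla u\rangle+\tfrac12\int w\;a:\nabla^2u\,d\qb\\
+\int w(t,y)\big[u(x)-u(y)-\nabla u(y)\cdot\tr{x-y}\big]\,d\pi .
\end{multline}
The last two terms are finite signed measures acting on $w$.
\end{lemma}

\begin{proof}
On both sides, the terms without jumps add up to the $\qb$-integral of
\[
-w\,b\cdot\nabla u-\tfrac12w\,a:\nabla^2u-a\nabla u\cdot\nabla w .
\]
On both sides, the jump terms add up to the $\pi$-integral of
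\[
w(t,y)[u(x)-u(y)]+w(t,x)\nabla u(x)\cdot\tr{y-x}.
\]
Each term of \eqref{rep} converges absolutely by (H) and \eqref{pifin}, which also give the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}: the statements under \emph{(H)} alone]
The sums in \eqref{riemann} are at most $\Var(u)$. Hence $\|\Lambda_u\|\le\Var(u)$.

Assume (i). The sums in \eqref{riemann} then equal $\sum_kE[W_{t_{k+1}}\int_{t_k}^{t_{k+1}}\bk Lu\,dr]$. So $\Lambda_u=(\bk Lu)\,\qb$ for all $u$. By \eqref{rep},
\[
\Lambda_{u^2}(w)-2\Lambda_u(uw)=\int w\,a\nabla u\cdot\nabla u\,d\qb+\int w(t,y)\,[u(y)-u(x)]^2\,d\pi .
\]
Thus the $(t,y)$-marginal of $[u(y)-u(x)]^2\pi$ is absolutely continuous with respect to $\qb$. Letting $u$ run through a countable family which separates points, we get (F).

By \eqref{flux}, the last term of \eqref{rep} now has a $\qb$-integrable density. Choosing $u(x)=x_i$ on large balls gives (D). Then \eqref{rep} reads $\bk Lu=$ the right-hand side of \eqref{backgen}.
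\end{proof}

\section{Characterization of time reversal}\label{sec-char}

\subsection*{Approximate solutions of the backward equation}

The next lemma is the only place where (U) is used directly.

\begin{lemma}\label{lem-key}
Assume \emph{(H)} and \emph{(U)}. Let $0<t\le T$, let $g\in L^1(q_t)$ satisfy $|g|\le1$, and let $M_r=E[g(X_t)\mid\FF_r]$ be the c\`adl\`ag version. There exist $w_m\in\CC$ with $|w_m|\le1$ such that
\begin{gather}
\|w_m(t,\cdot)-g\|_{L^1(q_t)}+\|\1_{[0,t]}\AAA w_m\|_1\longrightarrow0,\label{key1}\\
\sup_{r\le t}|w_m(r,X_r)-M_r|\longrightarrow0\quad Q\text{-a.e.}\label{key2}
\end{gather}
In particular $Q$ is Markov.
\end{lemma}

\begin{proof}
For \eqref{key1} we may assume, by density, that $g\in\UU$. By (U) and the Hahn--Banach theorem, there are $v_m\in\CC$ vanishing near $T$ such that $\AAA v_m\to-\1_{[0,t]}Lg$ in $L^1(\qb)$. Then
\[
v_m(t,X_t)=-E\Big[\int_t^T\AAA v_m\,dr\ \Big|\ \FF_t\Big]\longrightarrow0\quad\text{in }L^1(Q).
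\]
So $z_m=g+v_m$ satisfies \eqref{key1}. It remains to truncate it.

Fix $\delta>0$. Let $\chi$ be smooth, odd, and concave on $[0,\infty)$, with $\chi(s)=s$ on $[-1,1]$, $0\le\chi'\le1$ and $|\chi|\le1+\delta$. The function $\psi(s)=|s-\chi(s)|$ is smooth and vanishes on $[-1,1]$. It satisfies $|\psi'|\le1$ and $\psi''=|\chi''|$. For $\varphi\in\{\chi,\psi\}$ and $z\in\CC$ we have $\AAA\varphi(z)=\varphi'(z)\AAA z+\mathcal R_\varphi(z)$, where
\[
\mathcal R_\varphi(z)=\tfrac12\varphi''(z)\,a\nabla z\cdot\nabla z+\int\big[\varphi(z(y))-\varphi(z(x))-\varphi'(z(x))(z(y)-z(x))\big]J_{r,x}(dy).
\]
Since $\psi+\chi$ and $\psi-\chi$ are convex, $|\mathcal R_\chi|\le\mathcal R_\psi$. By Lemma \ref{lem-dynkin} applied to $\psi(z_m)$,
\[
\|\1_{[0,t]}\mathcal R_\psi(z_m)\|_1\le\int\psi(z_m(t,\cdot))\,dq_t+\|\1_{[0,t]}\AAA z_m\|_1 .
\]
The right-hand side tends to zero, because $\psi(g)=0$. Hence $\chi(z_m)$ also satisfies \eqref{key1}. Divide by $1+\delta$, let $\delta\to0$, and extract a diagonal sequence.

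Finally, for $r\le t$,
\[
|w_m(r,X_r)-M_r|\le E\Big[\,|w_m(t,X_t)-g(X_t)|+\int_0^t|\AAA w_m|\,dr'\ \Big|\ \FF_r\Big].
\]
Doob's weak inequality gives \eqref{key2} along a subsequence. So $M_r$ is a function of $X_r$, which is the Markov property.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-formula}]
(a) Fix a partition. By the Markov property, the corresponding sum in the definition of $\Var(u)$ is the supremum of
\[
\sum_kE\big[g_k(X_{t_{k+1}})(U_{t_k}-U_{t_{k+1}})\big]
\]
over $g_k\in L^1(q_{t_{k+1}})$ with $|g_k|\le1$. Apply Lemma \ref{lem-key} to each $g_k$ at time $t_{k+1}$, and use \eqref{ibp}. The last term of \eqref{ibp} tends to zero by \eqref{key1}. So the displayed sum is a limit of numbers $\Lambda_u(w)$ with $w$ piecewise admissible. Hence $\Var(u)\le\|\Lambda_u\|$. The statement about $D$ follows from \eqref{rep}.

(b) Assume (ii), and define $\bk Lu$ by \eqref{backgen}. By Lemma \ref{lem-rep}, $\1_{(t_o,T)}\bk Lu\in L^1(\qb)$ and $\Lambda_u=(\bk Lu)\,\qb$. Let $g$, $M$ and $w_m$ be as in Lemma \ref{lem-key}. By \eqref{ibp}, \eqref{key1} and \eqref{key2},
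\[
E[g(X_t)(U_s-U_t)]=\lim_mE\int_s^tw_m\,\bk Lu\,dr=E\int_s^tM_r\,\bk Lu\,dr=E\Big[g(X_t)\int_s^t\bk Lu\,dr\Big].
\]
The Markov property allows us to replace conditioning on $X_t$ by conditioning on $X_{[t,T]}$. This is (i).
\end{proof}

\subsection*{Additive functionals}

A process $B$ is \emph{additive} if $B_t-B_s$ is a.e.\ equal to a function of $X_{[s,t]}$ for all $s<t$. The next lemma is an elementary version of results of \cite{CJPS80}. We shall apply it in both directions of time.

\begin{lemma}\label{lem-add}
Let $X$ be a Markov semimartingale. Its characteristics are additive. If they are absolutely continuous, their densities can be chosen as Borel functions of $(t,X_t)$.
\end{lemma}

\begin{proof}
Fix $s$, and let $\mathcal G$ be the filtration generated by $X$ on $[s,T]$. By Stricker's theorem, $X$ is a $\mathcal G$-semimartingale. By the Markov property, $\mathcal G$-local martingales are $\FF$-local martingales. So the characteristics on $[s,T]$ are the same in the two filtrations. This gives additivity.

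Let $\alpha_r$ be the density of the drift, of the diffusion part, or of the jump compensator tested against one of countably many functions. For a.e.\ $r$, $\alpha_r$ is almost surely both a left and a right derivative. It is therefore a function of $X_{[0,r]}$ and also a function of $X_{[r,T]}$. Being conditionally independent of itself given $X_r$, it is a function of $X_r$. A jointly Borel version is obtained by conditioning $\arctan\alpha$ on $(r,X_r)$ under $dr\otimes Q$.
\end{proof}

Part (b) of the following lemma is in the spirit of Motoo's theorem.

\begin{lemma}\label{lem-transfer}
Assume \emph{(H)} and \emph{(U)}. Let $B$ be an increasing c\`adl\`ag additive process on $[t_o,T]$ with $B_{t_o}=0$. Suppose that $\int\1_N(r,X_r)\,dB_r=0$ a.e.\ for every $\qb$-null Borel set $N$.
\begin{enumerate}[\rm(a)]
\item If $EB_T<\infty$, let $\beta\qb$ be the measure $N\mapsto E\int\1_N(r,X_r)\,dB_r$. Then for $s<t$,
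\[
E\Big[B_t-B_s-\int_s^t\beta\,dr\ \Big|\ X_{[t,T]}\Big]=0 .
\]
\item If $B$ is continuous, it is absolutely continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With the notation of Lemma \ref{lem-key}, optional projection and \eqref{key2} give
\[
E[g(X_t)(B_t-B_s)]=E\int_{(s,t]}M_r\,dB_r=\lim_mE\int_s^tw_m\,\beta\,dr=E\Big[g(X_t)\int_s^t\beta\,dr\Big].
\]
Conclude by the Markov property.

(b) Replacing $dB_r$ by $\1_{|X_r|<\rho}\,dB_r$, we may assume that $B=0$ outside $\Omega_\rho$. The optional projection of $e^{-(B_T-B_r)}$ is the c\`adl\`ag and strictly positive process $e^{B_r}E[e^{-B_T}\mid\FF_r]$. We claim that it is indistinguishable from $f(r,X_r)$ for some Borel function $f$.

For fixed $t$, additivity and the Markov property give $E[e^{-(B_T-B_t)}\mid\FF_t]=g(X_t)$ with $0\le g\le1$. By \eqref{key2}, applied to $g\1_{B_k}$ with $k\to\infty$, the martingale $E[g(X_t)\mid\FF_r]$, $r\le t$, is indistinguishable from a Borel function of $(r,X_r)$. Hence so is the optional projection of $e^{-(B_T-B_{t_j(r)})}$, where $t_j(r)$ is the first point $\ge r$ of the $j$-th dyadic partition. Letting $j\to\infty$ proves the claim.

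Put $B'=\int f(r,X_r)\,dB_r$. It is additive, and
\[
EB'_T=E\int e^{-(B_T-B_r)}\,dB_r=E[1-e^{-B_T}]\le Q(\Omega_\rho)<\infty .
\]
By (a), for a suitable $\beta$, the process $s\mapsto B'_T-B'_s-\int_s^T\beta\,dr$ is a backward martingale. It is continuous and has finite variation, so it vanishes. Thus $B'$ is absolutely continuous, and so is $B=\int f^{-1}dB'$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-semi}}

Fix $u\in\UU$. Let $w=\sum_k\1_{(t_k,t_{k+1})}w^k$ be piecewise admissible, and write $W^k_r=w^k(r,X_r)$. It\^o's product rule gives
\begin{equation}\label{ito}
\sum_kW^k_{t_{k+1}}(U_{t_{k+1}}-U_{t_k})=I_u(w)+N(w)+N'(w),
\end{equation}
where
\begin{align*}
N(w)&=\sum_k\Big(\int_{t_k}^{t_{k+1}}W^k_{r-}\,dU_r+\int_{t_k}^{t_{k+1}}d[U,W^k]_r\Big)-I_u(w),\\
N'(w)&=\sum_k\int_{t_k}^{t_{k+1}}(U_{r-}-U_{t_k})\,dW^k_r .
\end{align*}
The variable $N(w)$ is the sum of $\int w\,Lu\,dr$ and of a martingale term whose $L^2$ norm is at most
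\begin{equation}\label{Nbound}
\Big(\int w^2\,\Gamma(u)\,d\qb\Big)^{1/2}+\Big(\int[u(y)-u(x)]^2\,[w(r,y)-w(r,x)]^2\,d\pi\Big)^{1/2}\le3\|\Gamma(u)\|_1^{1/2}.
\end{equation}
So the variables $N(w)$ are bounded in measure. The following estimate controls $N'$ independently of the partition.

\begin{lemma}\label{lem-Nprime}
There is $C_u<\infty$ such that, for every partition,
\begin{equation}\label{Sbound}
\sum_kE\sup_{t_k\le r\le t_{k+1}}(U_r-U_{t_k})^2\le C_u .
\end{equation}
The variables $N'(w)$, where $w$ is piecewise admissible and $\sum_k\|\1_{(t_k,t_{k+1})}\AAA w^k\|_1\le1$, are bounded in measure.
\end{lemma}

\begin{proof}
Write $U_r-U_{t_k}=M+A$, where $M$ is the martingale part and $A=\int_{t_k}^rLu\,dr'$. Distinguishing whether $|M|\ge|A|$, we get $(M+A)^2\le4M^2+4\|u\|_\infty|A|$. Doob's inequality gives \eqref{Sbound} with $C_u=16\|\Gamma(u)\|_1+4\|u\|_\infty\|Lu\|_1$.

The drift part of $N'(w)$ has $L^1$ norm at most $2\|u\|_\infty$. Let $S^k_r=\sup_{t_k\le r'\le r}(U_{r'}-U_{t_k})^2$. Since $\Gamma(w^k)=\AAA(w^k)^2-2w^k\AAA w^k$, the second moment of the martingale part is at most
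\[
\sum_kE\int_{t_k}^{t_{k+1}}S^k_{r-}\,\Gamma(w^k)\,dr\le\sum_kE\int_{t_k}^{t_{k+1}}S^k_{r-}\,d(W^k_r)^2+8\|u\|_\infty^2 .
\]
As $S^k$ is increasing and starts from $0$,
\[
\int_{t_k}^{t_{k+1}}S^k_{r-}\,d(W^k_r)^2=S^k_{t_{k+1}}(W^k_{t_{k+1}})^2-\int_{t_k}^{t_{k+1}}(W^k_r)^2\,dS^k_r\le S^k_{t_{k+1}}.
\]
So this second moment is at most $C_u+8\|u\|_\infty^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-semi}\emph{(a)}]
The process $X^*$ is a semimartingale if and only if all the processes $u(X^*)$ are. By the Bichteler--Dellacherie theorem \cite[Ch.\,VIII]{DM82}, $u(X^*)$ is a semimartingale if and only if the sums
\begin{equation}\label{elem}
\sum_kH_k(U_{t_k}-U_{t_{k+1}}),\qquad |H_k|\le1,\quad H_k\text{ a function of }X_{[t_{k+1},T]},
\end{equation}
are bounded in measure, over all partitions.

Suppose that they are. Apply \eqref{ito} to a fixed $w\in\WW$, and let the mesh tend to zero. Then $N'(w)\to0$ in measure. So $I_u(w)+N(w)$ is a limit of sums of the form \eqref{elem}. By \eqref{Nbound}, the $I_u(w)$ are bounded in measure.

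Conversely, suppose that the $I_u(w)$ are bounded in measure. Given $g_k\in L^1(q_{t_{k+1}})$ with $|g_k|\le1$, take $w^k$ from Lemma \ref{lem-key}. By \eqref{ito}, \eqref{Nbound} and Lemma \ref{lem-Nprime}, the sums
\begin{equation}\label{marksum}
\sum_kg_k(X_{t_{k+1}})(U_{t_k}-U_{t_{k+1}})
\end{equation}
lie in the closure of a fixed set which is bounded in measure. By truncation, this remains true for all Borel $g_k$ with $|g_k|\le1$.

By the Markov property we can write
\[
U_{t_k}-U_{t_{k+1}}=d_k(X_{t_{k+1}})+n_k,\qquad E[n_k\mid X_{[t_{k+1},T]}]=0 .
\]
The $n_k$ are backward martingale differences. By \eqref{Sbound}, $E(\sum_kH_kn_k)^2\le C_u$ for all $H_k$ as in \eqref{elem}. Taking $g_k=\mathrm{sign}\,d_k$ in \eqref{marksum} shows that the sums $\sum_k|d_k(X_{t_{k+1}})|$ are bounded in measure. Since \eqref{elem} is at most $\sum_k|d_k(X_{t_{k+1}})|+|\sum_kH_kn_k|$ in absolute value, it is bounded in measure too.
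\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-semi}\emph{(b)}]
Suppose first that $X^*$ has absolutely continuous characteristics, and let $\qb(N)=0$. The process $\1_N(r,X_r)$ is backward predictable and vanishes for a.e.\ $r$. By backward compensation, a.e.\ there is no jump with $(r,X_r)\in N$. This is (F). On the other hand, \eqref{cont} applied to $w_m/m$ shows that the $I_u(w)$ are bounded in measure, so \eqref{cont} implies that $X^*$ is a semimartingale. In proving the equivalence, we may therefore assume that (F) holds and that $X^*$ is a semimartingale.

For $0\le\varphi\in L^1(\pi)$, apply Lemma \ref{lem-transfer}(a) to the sum of $\varphi(r,X_{r-},X_r)$ over the jump times $r\in(t_o,t]$. By \eqref{flux}, $\beta(r,y)=\int\varphi(r,x,y)\bk J_{r,y}(dx)$. Hence the backward compensator of the jumps is $\bk J_{r,X_r}\,dr$. Quadratic variations are limits of the same sums in both directions of time, so the second characteristic is $\int a\,dr$. It remains to study the drift.

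Write the canonical decomposition of $u(X^*)$, in forward time, as
\[
U_s-U_t=(\text{backward martingale increment})+A_t-A_s .
\]
The process $A$ is continuous, since the jump compensator is. It is additive by Lemma \ref{lem-add}, and so is its variation $|A|$. The first characteristic of $X^*$ is absolutely continuous if and only if $A$ is, for every $u$. The angle bracket of the martingale part has density
\[
\bk\Gamma(u)=a\nabla u\cdot\nabla u+\int[u(y)-u(x)]^2\bk J_{r,x}(dy),
\]
which is $\qb$-integrable by \eqref{flux}.

Let the mesh tend to zero in \eqref{ito}, with $w\in\WW$ fixed. The left-hand side tends to minus the backward stochastic integral of $w(r,X_r)$ against $u(X^*)$. Therefore
\[
I_u(w)+\int w(r,X_r)\,dA_r=-N(w)-\bk N(w),\qquad E\,\bk N(w)^2=\int w^2\,\bk\Gamma(u)\,d\qb .
\]
Let $w_m\in\WW$ tend to zero $\qb$-a.e. By (F), both $w_m(r,x)$ and $w_m(r,y)$ tend to zero $\pi$-a.e. By \eqref{Nbound} and dominated convergence, $N(w_m)$ and $\bk N(w_m)$ tend to zero in measure. So \eqref{cont} is equivalent to
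\begin{equation}\label{contA}
w_m\in\WW,\quad w_m\to0\ \ \qb\text{-a.e.}\quad\Longrightarrow\quad\int w_m(r,X_r)\,dA_r\to0\ \text{ in measure}.
\end{equation}
If $A$ is absolutely continuous, \eqref{contA} holds by dominated convergence.

Conversely, assume \eqref{contA}, and let $\qb(N)=0$. Let $E'$ be the expectation for a probability equivalent to $Q$, and consider the finite measure
\[
\nu(\cdot)=E'\Big[(1+|A|_T)^{-1}\int\1_{\{(r,X_r)\in\,\cdot\,\}}\,d|A|_r\Big].
\]
For $s<t$, choose $w_m\in\WW$ converging to $\1_{(s,t)}\1_N$ a.e.\ for $\nu+\qb$. Then \eqref{contA} gives $\int_s^t\1_N(r,X_r)\,dA_r=0$ a.e. Using rational $s$ and $t$, we get $\int\1_N(r,X_r)\,d|A|_r=0$. By Lemma \ref{lem-transfer}(b), $|A|$ is absolutely continuous. This proves the equivalence.

By Lemma \ref{lem-add}, the backward drift is a function of $(t,x)$. If $a=0$, add the canonical representations \cite[II.2.34]{JS03} of $X_t-X_s$ in forward time and of $X_s-X_t$ in backward time. The sums over the jumps of size larger than $\eps$ cancel, and \eqref{pv} remains.
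\end{proof}

\section{Well-posed martingale problems}\label{sec-wp}

We prove Proposition \ref{prop-U}. Let $h$ be as in (U), with $|h|\le1$. It suffices to show that $h\ge0$, since the same argument applies to $-h$.

Put $m=1+h$ and $\mu_t=m(t,\cdot)\,q_t$. Test (U) with $v=\zeta(t)u(x)$, and modify $m$ on a null set of times. We may then assume that $m$ is Borel, that $0\le m\le2$, and that
\begin{equation}\label{FP}
\mu_t(u)=q_0(u)+\int_0^t\mu_r(L_ru)\,dr,\qquad 0\le t\le T,\quad u\in\UU .
\end{equation}
We shall construct a solution of the martingale problem whose marginals are at most $\mu_t$.

\subsubsection*{Step 1. A Markov chain}

For a partition $(s_k)$ of $[0,T]$, write $\underline r=s_k$ when $s_k\le r<s_{k+1}$. For each $\rho$, there are partitions of arbitrarily small mesh for which
\begin{equation}\label{grid}
E\int_0^T\big|m(\underline r,X_{\underline r})-m(r,X_r)\big|\,\kappa_\rho(r,X_r)\,dr
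\end{equation}
is arbitrarily small. Indeed, take a grid of step $\Delta$ and average \eqref{grid} over its translates. The average tends to zero with $\Delta$, by Lebesgue's differentiation theorem and dominated convergence.

Fix $\eps\in(0,1)$ and a smooth probability density $\eta$ supported in $B_\eps$. Define measures $\gamma_k$ on $\Rn\times\Rn$ by
\[
\int F\,d\gamma_k=\int E\big[m(s_k,X_{s_k})\,F(X_{s_k}+z,\,X_{s_{k+1}}+z)\big]\,\eta(z)\,dz .
\]
The first marginal of $\gamma_k$ has density $n_k=\mu_{s_k}*\eta$. Let $n'_{k+1}$ be the density of the second one. Lemma \ref{lem-dynkin} and \eqref{FP}, applied to $\eta(y-\cdot)$, give
\[
n'_{k+1}(y)-n_{k+1}(y)=E\int_{s_k}^{s_{k+1}}\big[m(s_k,X_{s_k})-m(r,X_r)\big]\,L[\eta(y-\cdot)](r,X_r)\,dr .
\]
By \eqref{grid}, we can choose a partition of mesh at most $\eps$ such that
\begin{equation}\label{kill}
\sum_k\int_{B_{1/\eps}}|n'_{k+1}-n_{k+1}|\,dy\le\eps .
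\end{equation}

Fix $f\in C_c(\Rn)$ with $0\le f\le1$ and $q_0(f)>0$. Let $Y$ be the following chain on the compactification $\Rn\cup\{\infty\}$, with finite initial measure $fn_0\,dy$. From $y$ at time $s_k$, it draws $y'$ from $\gamma_k(dy'\mid y)$. It moves to $y'$ with probability $\min(1,n_{k+1}/n'_{k+1})(y')$. Otherwise it moves to $\infty$, where it stays. By induction, the law of $Y_{s_k}$ on $\Rn$ is at most $n_k\,dy$. We set $Y_r=Y_{\underline r}$, and extend all test functions by $0$ at $\infty$.

\subsubsection*{Step 2. Its limit}

For $u\in\UU$, let $\delta_k(u)=E[u(Y_{s_{k+1}})-u(Y_{s_k})\mid Y_{s_k}]$. Let $\phi\in C_c([0,T]\times\Rn)$. For small $\eps$, the definition of $\gamma_k$, Lemma \ref{lem-dynkin} and \eqref{kill} give
\begin{multline*}
\sum_kE\big|\delta_k(u)-(s_{k+1}-s_k)\phi(s_k,Y_{s_k})\big|\\
\le\eps\|u\|_\infty+2\sup_{|z|\le\eps}E\int_0^T\big|L[u(\cdot+z)](r,X_r)-\phi(\underline r,X_{\underline r}+z)\big|\,dr .
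\end{multline*}
We have $L[u(\cdot+z)]\to Lu$ in $L^1(\qb)$ as $z\to0$, and $Q(\Omega_\rho)<\infty$. Therefore
\begin{equation}\label{drift}
\limsup_{\eps\to0}\sum_kE\big|\delta_k(u)-(s_{k+1}-s_k)\phi(s_k,Y_{s_k})\big|\le2\|Lu-\phi\|_1 ,
\end{equation}
and the right-hand side can be made arbitrarily small.

For stopping times $\sigma\le\tau\le\sigma+\delta$, optional stopping gives
\[
E\big(u(Y_\tau)-u(Y_\sigma)\big)^2\le E\sum_{k:\ \sigma<s_{k+1}\le\tau}\big(|\delta_k(u^2)|+2\|u\|_\infty|\delta_k(u)|\big).
\]
By \eqref{drift}, applied to $u$ and $u^2$, this tends to zero as $\eps\to0$ and then $\delta\to0$, uniformly in $\sigma$ and $\tau$. Countably many $u\in\UU$ define the topology of the compact space $\Rn\cup\{\infty\}$. So Aldous' criterion \cite{Ald78} applies. Along a sequence $\eps\to0$, the law of $Y$ converges to a finite measure $Q'$ on c\`adl\`ag paths in $\Rn\cup\{\infty\}$, with no fixed time of discontinuity.

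The initial measure of $Q'$ is $fq_0$, and its marginals on $\Rn$ are at most $\mu_t\le2q_t$. Let $s<t$, and let $F$ be a continuous function of finitely many positions before time $s$, with $|F|\le1$. By \eqref{drift},
\[
\Big|E_{Q'}\Big[F\Big(U_t-U_s-\int_s^t\phi\,dr\Big)\Big]\Big|\le2\|Lu-\phi\|_1 .
\]
Letting $\phi\to Lu$ in $L^1(\qb)$ shows that $U_t-\int_0^tLu\,dr$ is a $Q'$-martingale for all $u\in\UU$.

\subsubsection*{Step 3. Identification}

Let $\rho$ be large, and let $\tau=\inf\{t:|X_t|\vee|X_{t-}|\ge\rho\}\wedge T$. Take $\chi_j\in\UU$ with $\1_{B_j}\le\chi_j\le1$. On $B_\rho$, for $j>\rho+1$, we have $|L\chi_j|\le J_{t,x}(B_j^c)$. This tends to zero in $L^1(\1_{B_\rho}\qb)$. By optional stopping, $X_\tau\ne\infty$ holds $Q'$-a.e.

We can therefore follow $Q'$ up to time $\tau$ and continue with $Q^{\tau,X_\tau}$; see \cite[\S4.6]{EK86}. The result solves $\MP(b,a,J)$ in $\Rn$ with initial measure $fq_0$. By uniqueness it equals $f(X_0)Q$. Hence, for $t<T$ and $0\le u\in\UU$,
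\[
\mu_t(u)\ge E_{Q'}[U_t\1_{\tau>t}]=E[f(X_0)\,U_t\1_{\tau>t}].
\]
Let $\rho\to\infty$, and then $f\uparrow1$. We obtain $\mu_t\ge q_t$, that is, $h\ge0$. \qed

\section{Absolutely continuous changes of measure}\label{sec-ac}

We prove Theorem \ref{thm-ac}. Multiplying $R$ and $\hat R$ by positive functions of the initial position changes neither their characteristics nor their null sets. So we may assume that both are probability measures. Then $P\ll R$ and $P^*\ll\hat R$.

We use Girsanov's theorem in the form \cite[III.3.24]{JS03}, which requires neither uniqueness nor finite entropy. It states that a semimartingale with differential characteristics $(b,a,J)$ remains a semimartingale under an absolutely continuous probability. Its new characteristics are
\[
\Big(b+a\beta+\int\tr{y-x}\,(j-1)\,J(dy),\ \ a,\ \ jJ\Big)
\]
for some predictable $\beta$ and $j\ge0$, and the integral converges absolutely along almost every path for almost every time.

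Apply this to $P\ll R$ and to $P^*\ll\hat R$. Both $X$ and $X^*$ are $P$-semimartingales with absolutely continuous characteristics. Since $P$ and $P^*$ are Markov, Lemma \ref{lem-add} shows that these are functions of time and position. The two diffusion matrices agree, because the quadratic variation is invariant under time reversal. If $a=0$, the term $\hat a\beta$ vanishes along the paths of $P^*$, and Girsanov's formula for $P^*$ is \eqref{driftP}.

Finally, let $\varphi\ge0$ be Borel. Compute $E_P\sum\varphi(r,X_{r-},X_r)$, the sum being over the jump times, by forward and by backward compensation. This gives
\[
\int\varphi(r,x,y)\,dr\,p_r(dx)\,J^P_{r,x}(dy)=\int\varphi(r,x,y)\,dr\,p_r(dy)\,\bk J^P_{r,y}(dx),
\]
which is the flux equation of $P$. The flux is $\sigma$-finite, so its solution is unique. \qed

\end{document}
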